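# Constructive Dimension Extraction at Every Growth Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

Bienvenu, Doty and Stephan showed that a sequence $S$ of positive constructive packing dimension is Turing equivalent to one of Hausdorff dimension at least $\dim_H(S)/\dim_P(S)-\epsilon$. We prove this for weak truth-table equivalence, with the dimensions of $S$ measured against an arbitrary computable growth rate $h(n)$ in place of $n$. The theorem thereby extends to sequences of packing dimension zero. If the two dimensions are equal, positive and finite for some $h$, we extract Hausdorff dimension exactly 1.

The underlying compression procedure loses a number of bits that may be made to grow as slowly as any prescribed computable order. Constant loss is impossible. We also determine the optimal randomness deficiency obtainable when the complexity of $S$ lies in a computable corridor of width $w$: it is $w$, up to $O(\log w)$. Finally, we construct a sequence of a priori complexity $n/2+O(1)$ that computes no Martin-Löf random sequence.

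## 1 Introduction

The constructive Hausdorff and packing dimensions of a binary sequence are the lower and upper limits of the information per bit in its prefixes. Reimann and Terwijn asked how far a reduction can raise these quantities. Fortnow, Hitchcock, Pavan, Vinodchandran and Wang [7] showed that positive packing dimension can be raised to $1-\epsilon$. Bienvenu, Doty and Stephan [2] showed that a Turing reduction can at the same time raise the Hausdorff dimension to $\dim_H(S)/\dim_P(S)-\epsilon$. Their conference paper claimed this for weak truth-table (wtt) reductions, but that claim was withdrawn in [2].

Later work set limits on extraction. Miller [11] constructed a Turing degree of Hausdorff dimension $1/2$, and Hudelson [10] extended the construction to general lower bounds on complexity. Conidis [3] proved that positive packing dimension cannot always be raised to exactly 1. Greenberg and Miller [9] found a sequence of Hausdorff dimension 1 that computes no random sequence.

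The extractor of [2] compresses its input. A much sharper compression theorem is due to Barmpalias and Lewis-Pye [1]: any computable upper bound on the prefix complexity of $S$ bounds the oracle use in a computation of $S$ from some code. As they stress, their code is not obtained effectively from $S$, so it does not give an extractor.

In section 2 we show that the code can be made wtt-equivalent to $S$ at the price of an arbitrarily slowly growing redundancy. Let $KA$ denote a priori complexity, and call a computable, nondecreasing, unbounded function $\mathbb N\to\mathbb N$ an *order*. For an order $h$, put
$$\dim^h_H(S)=\liminf_{n\to\infty}\frac{KA(S{\restriction}n)}{h(n)},\qquad \dim^h_P(S)=\limsup_{n\to\infty}\frac{KA(S{\restriction}n)}{h(n)}.$$
The choice $h(n)=n$ gives the usual dimensions. Our extraction results are the following.

- If $0<\dim_P^h(S)<\infty$ and $\epsilon>0$, then some $R\equiv_{\rm wtt}S$ has $\dim_P(R)\ge1-\epsilon$ and $\dim_H(R)\ge \dim_H^h(S)/\dim_P^h(S)-\epsilon$ (Theorem 2.6). The linear case is the withdrawn claim.
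- If $KA(S{\restriction}n)$ lies between $h(n)-w(n)$ and $h(n)$, for orders $h$ and $w$, then some $R\equiv_{\rm wtt}S$ has randomness deficiency at most $w(n)+O(\log w(n))$ on its first $h(n)$ bits (Theorem 2.7).
- If $0<\dim_H^h(S)=\dim_P^h(S)<\infty$, then some $R\equiv_{\rm wtt}S$ has $\dim_H(R)=1$ (Theorem 3.2).

For example, a sequence whose complexity stays between $\sqrt n/2$ and $\sqrt n$ is outside the scope of [2]. It is nevertheless wtt-equivalent to a sequence of Hausdorff dimension at least $1/2$, and this value is best possible.

Section 4 proves lower bounds against all Turing reductions. The loss in the compression cannot be constant, the term $w(n)$ is necessary, and even bounded width does not suffice to compute a random sequence. We do not determine whether the secondary term $O(\log w(n))$ can be reduced.

**Notation.** Logarithms are binary, and $O(\log t)$ means $O(\log(t+2))$. Cantor space is $\mathbf C$, its uniform measure is $\mathcal L$, and $\lambda$ is the empty string. We write $S{\restriction}n=S[0]\cdots S[n-1]$ and use $\sqsubseteq$ for the prefix relation. The open set generated by a string $x$, or by a set $U$ of strings, is $[x]$, or $[U]$. A *jump* of an order $h$ is an $n$ with $h(n)<h(n+1)$. For $m\ge h(0)$, the number $n_h(m)=\max\{n:h(n)\le m\}$ is a jump.

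**Reductions.** A Turing functional $\Phi$ prints its output bits in order, and $\Phi^x$ is its output on the finite oracle $x$. It is *total* if $\Phi^X$ is infinite for every $X\in\mathbf C$. A wtt reduction is a Turing reduction with a computable bound on its oracle use.

**Complexity.** Prefix complexity is denoted by $K$. A *semimeasure* is a nonnegative function on strings with $\nu(\lambda)\le1$ and $\nu(x)\ge\nu(x0)+\nu(x1)$. Let $\mathbf M$ be a universal lower semicomputable semimeasure, and let $KA=-\log\mathbf M$. We use the following standard facts (see [6]).

- $KA$ is nondecreasing along prefixes, and $KA(x)\le \min\{|x|,K(x)\}+O(1)$. A computable prefix-monotone map increases $KA$ by at most a constant.
- If $(n_i)$ is computable and $|x|=n_i$, then $K(x)\le KA(x)+O(\log i)$.
- Symmetry of information: $K(x,y)=K(x)+K(y\mid x)+O(\log K(x))$.
- $R$ is Martin-Löf random if and only if its *deficiency* $m-KA(R{\restriction}m)$ is bounded above.

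## 2 Weak Truth-Table Dimension Extractors

Our point of departure is the following result.

**Theorem 2.1** (Bienvenu, Doty and Stephan [2]). *If $\dim_P(S)>0$ and $\epsilon>0$, then the Turing degree of $S$ contains an $R$ with $\dim_P(R)\ge1-\epsilon$ and $\dim_H(R)\ge\dim_H(S)/\dim_P(S)-\epsilon$.*

We need a form of the layered Kraft–Chaitin lemma of Barmpalias and Lewis-Pye [1]; see also Shen [13]. We include a proof.

**Lemma 2.2.** *Suppose that a forest $(V,\preceq)$ is effectively enumerated, each node $v$ after its ancestors and with an integer length $\ell(v)\ge1$, and that $\sum_v2^{-\ell(v)}\le1$. Uniformly in the enumeration, one can enumerate for each $v$ a nonempty set of codes in $\{0,1\}^{\ell(v)}$ such that:*

1. *Distinct nodes have distinct codes. If a code of $u$ is a proper prefix of a code of $v$, then $u\prec v$.*
2. *If $u\preceq v$, then every code of $v$ has a prefix of length at most $\ell(u)$ that codes some $u'$ with $u\preceq u'\preceq v$.*

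**Proof.** The *supplier* of $v$ is its closest ancestor of strictly smaller length, or an extra node $*$ if there is none. Each node keeps a list of free strings. Initially $*$ holds $\lambda$. A node requests a code from its supplier when it is enumerated, and puts every code it receives on its own list.

To serve a request from $v$, the supplier $u$ takes its longest free string $f$ with $|f|\le\ell(v)$. Writing $k=\ell(v)-|f|$, it hands over $f0^k$ and replaces $f$ by $f1,f01,\dots,f0^{k-1}1$. If $u$ has no such $f$, it first requests another code for itself.

The free strings of all nodes together always partition $\mathbf C$, and those on any one list have distinct lengths. Between enumerations, the list of $u\ne *$ consists either of its first code alone or of strings longer than $\ell(u)$. Its measure is therefore at most $2^{-\ell(u)}$.

Suppose a new node $v_0$ starts a chain of requests through $v_1,\dots,v_k,v_{k+1}=*$ that $*$ cannot serve. The list of $v_0$ is empty, and the list of $v_{i+1}$ has measure less than $2^{-\ell(v_i)}$. Summing over all lists gives $1<\sum_v2^{-\ell(v)}$, a contradiction. So all requests are served.

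Once $p$ has been handed to $u$, every later code comparable with $p$ extends $p$. It goes to a node supplied, directly or indirectly, by $u$, which is a descendant of greater length. This proves 1. For 2, let $u'$ be the last node of minimum length on the path from $u$ to $v$. The chain of suppliers starting at $v$ passes through $u'$, and each code extends a code of the supplier. □

The next theorem places the code in the wtt degree of its source. The encoder looks one block ahead to decide how many bits to spend on the current block. The expense is refunded within the next block. It may be lost afterwards, but by then it is negligible.

**Theorem 2.3.** *Let $H:\mathbb N\to\mathbb N$ be computable, with $K(S{\restriction}n)\le H(n)$ for all $n$, and let $r$ be an order. There are $R\equiv_{\rm wtt}S$ and an algorithm that, for all sufficiently large $n$, computes $S{\restriction}n$ from $n$ and $R{\restriction}(H(n)+r(n))$.*

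**Proof.** Enumerate the tree
$$T=\{x: K(x{\restriction}n)\le H(n)\text{ for all }n\le|x|\},$$
one string at each stage and each string after its prefixes. Put
$$W_t(x)=\sum_{z\in T_t,\ z\sqsupseteq x}2^{-H(|z|)},\qquad W(x)=\lim_tW_t(x).$$
Kraft's inequality gives $W(\lambda)\le1$. Choose a computable sequence $0=n_0<n_1<\cdots$ with
$$r(n_j)\ge4+\sum_{i<j}(H(n_i)+3)\qquad(j\ge1).\tag{1}$$

For $|x|=n_j$ and $k\in\mathbb N$, define a forest $V(x,k)$ with two kinds of nodes.

- An *ordinary* node is a proper extension $z$ of $x$, with $|z|\le n_{j+1}$, that enters $T$ at a stage $t$ with $W_t(x)\le2^{-k}$. These nodes are ordered by extension, and $\ell(z)=H(|z|)-k+1$.
- A *terminal* node is a pair $(y,k')$, where $y$ is ordinary, $|y|=n_{j+1}$, $k'\in\mathbb N$ and $W(y)>2^{-k'-1}$. It is a leaf with parent $y$, and $\ell(y,k')=k'+3$.

The sum of $2^{-\ell}$ over the ordinary nodes is at most $1/2$. Over the terminal children of $y$ it is at most $W(y)/2$, so over all terminal nodes it is at most $1/2$. Thus Lemma 2.2 applies, uniformly in $x$ and $k$.

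Let $x_j=S{\restriction}n_j$, let $t_j$ be the stage at which $x_{j+1}$ enters $T$, and define $k_j$ by
$$2^{-k_j-1}<W_{t_j}(x_j)\le2^{-k_j}.$$
Then $0\le k_j\le H(n_j)$, and $(x_{j+1},k_{j+1})$ is a terminal node of $V(x_j,k_j)$. Let $p_j$ be its first code, and let $R=p_0p_1p_2\cdots$. Each $p_j$ is nonempty and is computed from $x_{j+2}$, so $R\le_{\rm wtt}S$.

Suppose the decoder knows $(x_i,k_i)$ and the position where $p_i$ starts. It searches for codes of $V(x_i,k_i)$ that occur in $R$ at that position. By property 1, each such code is either $p_i$ or the code of a prefix of $x_{i+1}$. The decoder can therefore identify $p_i$ by waiting for a terminal node, and it then knows $(x_{i+1},k_{i+1})$.

Let $n_j<n\le n_{j+1}$ with $j\ge1$. After reading $p_0\cdots p_{j-1}$, the decoder waits for a code whose node specifies at least $n$ bits. By property 2, there is one of length at most $H(n)-k_j+1$. All the searches succeed within the first
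$$\sum_{i=1}^{j}(k_i+3)+H(n)-k_j+1=H(n)+4+\sum_{i=1}^{j-1}(k_i+3)$$
bits of $R$. By (1), this is at most $H(n)+r(n)$. In particular, $S\le_{\rm wtt}R$. □

For linear bounds we obtain a form of Theorem 2.1 that compares the two sequences at each length.

**Corollary 2.4.** *Suppose $K(S{\restriction}n)\le\beta n+O(1)$ for a rational $\beta>0$. For every order $r$ there is $R\equiv_{\rm wtt}S$ such that, for all sufficiently large $n$,*
$$K(R{\restriction}\lceil\beta n\rceil)\ge K(S{\restriction}n)-r(n).$$

**Proof.** Apply Theorem 2.3 with $H(n)=\lceil\beta n\rceil+c$ and the order $\lfloor r/4\rfloor$. Given $R{\restriction}\lceil\beta n\rceil$, a constant number of bits specifies $n$, and $r(n)/2+O(1)$ bits specify the rest of the oracle that the decoder needs. □

For general growth rates, we sample $S$ at the jumps of the order.

**Lemma 2.5.** *Let $h$ be an order and $x_m=S{\restriction}n_h(m)$. Then*
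$$\liminf_m K(x_m)/m\ge\dim_H^h(S),\qquad \limsup_m K(x_m)/m=\dim_P^h(S).$$

**Proof.** For $n=n_h(m)+1$ we have $h(n)>m$. Also $KA(S{\restriction}n)\le K(x_m)+O(1)$, since $S{\restriction}n$ is $x_m$ followed by one bit. This gives the first inequality.

For the upper limit, one direction follows from $K(x_m)\le KA(x_m)+O(\log m)$ and $h(n_h(m))\le m$. The other follows from $S{\restriction}n\sqsubseteq x_{h(n)}$. □

We can now prove the main extraction theorem. It places no condition on how slowly or irregularly $h$ grows.

**Theorem 2.6.** *Let $h$ be an order, let $0<\dim_P^h(S)<\infty$, and let $\epsilon>0$. There is $R\equiv_{\rm wtt}S$ with*
$$\dim_P(R)\ge1-\epsilon\qquad\text{and}\qquad\dim_H(R)\ge\frac{\dim_H^h(S)}{\dim_P^h(S)}-\epsilon.$$

**Proof.** Fix a rational $\beta>\dim_P^h(S)$. Put $H(n)=\lceil\beta h(n)\rceil+c$ at the jumps of $h$, and $H(n)=2n+c$ elsewhere. For large $c$, Lemma 2.5 shows that $K(S{\restriction}n)\le H(n)$ for all $n$.

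Apply Theorem 2.3 with $r=\lfloor\sqrt h\rfloor$. For large $m$, the string $x_m$ of Lemma 2.5 is computed from $m$ and the first
$$u(m)=\lceil\beta m\rceil+c+\lfloor\sqrt m\rfloor$$
bits of $R$. Hence $K(R{\restriction}u(m))\ge K(x_m)-O(\log m)$. Since $u$ has bounded increments and $u(m)/m\to\beta$,
$$\dim_H(R)\ge\dim_H^h(S)/\beta,\qquad \dim_P(R)\ge\dim_P^h(S)/\beta.$$
Take $\beta$ close enough to $\dim_P^h(S)$. □

When both bounds on the complexity are computable, $\epsilon$ is replaced by an additive term that depends only on their difference.

**Theorem 2.7.** *Let $h$ and $w$ be orders, and suppose*
$$h(n)-w(n)-O(1)\le KA(S{\restriction}n)\le h(n)+O(1).$$
*There is $R\equiv_{\rm wtt}S$ such that, for all $n$ and all $m\le h(n)$,*
$$m-KA(R{\restriction}m)\le w(n)+O(\log w(n)).$$

**Proof.** A jump $n$ of $w$ equals $n_w(w(n))$, so $K(S{\restriction}n)\le h(n)+O(\log w(n))$ there. Put $r(n)=\lceil\log(w(n)+2)\rceil$. Apply Theorem 2.3 with $H(n)=h(n)+c\,r(n)$ at the jumps of $w$ and $H(n)=2n+c$ elsewhere, where $c$ is large.

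It suffices to prove the bound at large jumps of $w$, because replacing $n$ by $n_w(w(n))$ preserves $w(n)$ and does not decrease $h(n)$. Let $n$ be such a jump, and put $i=w(n)$ and $u=H(n)+r(n)$.

Suppose $m\le h(n)$ and $m-KA(R{\restriction}m)>d$, where $d\in\mathbb N$. The minimal strings $y$ with $\mathbf M(y)>2^{d-|y|}$ form an antichain, so they cover measure at most $2^{-d}$. Thus $R{\restriction}u$ belongs to a set of at most $2^{u-d}$ strings that can be enumerated from $i$ and $d$. Decoding gives
$$h(n)-i-O(1)\le K(S{\restriction}n)\le u-d+O(\log i)+O(\log d).$$
Since $u=h(n)+O(\log i)$, it follows that $d\le i+O(\log i)$. □

**Corollary 2.8.** *If $KA(S{\restriction}n)=h(n)+O(1)$ for an order $h$, then for every order $r$ there is $R\equiv_{\rm wtt}S$ with $KA(R{\restriction}m)\ge m-r(m)-O(1)$.*

**Proof.** Put $w(0)=0$ and $w(n)=\lfloor r(h(n-1))/2\rfloor$ for $n\ge1$. Given $m$, use the least $n$ with $h(n)\ge m$ in Theorem 2.7. □

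## 3 Regular Sequences

Call $S$ *$h$-regular* if $0<\dim_H^h(S)=\dim_P^h(S)<\infty$. Theorem 2.6 extracts dimension $1-\epsilon$ from such a sequence. Theorem 2.7 does not remove the $\epsilon$, because neither the limit nor the rate of convergence need be computable.

We instead apply a hash function to a compressed prefix. The idea that a short, unpredictable final block controls the deficiency of the hash value comes from condensers for Chor–Goldreich sources [4, 8]. Zimand [14] used random tables for dimension extraction from two sources.

**Lemma 3.1.** *From $L$ and $\ell$ one can compute a function $F_{L,\ell}:\{0,1\}^L\to\{0,1\}^\ell$ with the following property. If $0\le d\le\min\{L,\ell\}$ and $Y\subseteq\{0,1\}^\ell$ has size at most $2^{\ell-d}$, then fewer than $2^\ell$ strings of length $L-d$ have more than $2L+4$ extensions in $F_{L,\ell}^{-1}(Y)$.*

**Proof.** Choose the function uniformly at random. Fix $d$, $Y$ and a set of $2^\ell$ strings of length $L-d$. The number $\xi$ of their extensions that are mapped into $Y$ is binomial with mean at most $2^\ell$. Hence $\mathbb E\,2^\xi\le e^{2^\ell}\le 2^{2\cdot2^\ell}$, and
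$$\Pr[\xi>(2L+4)2^\ell]\le2^{-(2L+2)2^\ell}.$$
There are at most $(L+1)2^{(L+1)2^\ell}$ choices of the fixed data. The probability of failure is therefore less than 1, and exhaustive search finds a suitable function. □

**Theorem 3.2.** *If $S$ is $h$-regular for some order $h$, then there is $R\equiv_{\rm wtt}S$ with $\dim_H(R)=1$.*

**Proof.** Let $b=\dim_H^h(S)$. We start from a block code as in [5]. Put $y_0=\lambda$ and $y_i=S{\restriction}n_h(h(0)+i^2)$ for $i\ge1$. By Lemma 2.5, $K(y_i)=bi^2+o(i^2)$. By symmetry of information,
$$K(y_i\mid y_{i-1})\le K(y_i)-K(y_{i-1})+O(\log i).$$
So there is an integer $B\ge1$ with $\sum_{i=1}^JK(y_i\mid y_{i-1})\le BJ^2$ for all $J\ge1$. Fix a rational $\gamma$ with $0<\gamma<b/8$.

For $k\ge1$, put $J=2^k$, $N=J^2$ and $\ell=\lfloor\gamma N\rfloor$. Using $y_J$, search for prefix-free programs $p_1,\dots,p_J$, of total length at most $BN$, such that $p_i$ produces $y_i$ from $y_{i-1}$. Replace each $p_i$ by the first program of the same length found to do this in a fixed dovetailing. Then $p_i$ is computable from $i$, $y_i$ and $|p_i|$.

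Let $L_i=|p_1\cdots p_i|$, and take the least $j\le J$ that maximizes $2Bj^2-L_j$. Comparison with $J$, and with smaller indices, gives
$$j^2\ge N/2,\qquad L_j-L_i\le2B(j^2-i^2)\quad(i\le j).\tag{2}$$
Put $v=p_1\cdots p_j$ and $z_k=F_{|v|,\ell}(v)$. The sequence $Z=z_1z_2\cdots$ is wtt-reducible to $S$.

We estimate the complexity of $z_k$ given $t=z_1\cdots z_{k-1}$. Note that $|t|\le\gamma N/3$ and that $t$ is computable from $k$ and $y_{J/2}$. Fix $0<\delta<\min\{1/4,\gamma/(4B)\}$, and let $k$ be large. Let $i$ be least with $i^2\ge j^2-\delta N$. Then $J/2\le i\le j$ and $j^2-i^2=\delta N-O(J)$. Put $v'=p_1\cdots p_i$ and $d=|v|-|v'|$. By (2), $d\le2B\delta N\le\ell$.

The pair $(v',t)$ is computable from $y_i$, $i$, $k$ and the lengths of $p_1,\dots,p_i$. These lengths cost $O(J\log N)=o(N)$ bits. Conversely, $(v',i)$ determines $y_i$, and $(v,j)$ determines $y_j$. Thus $K(v',t)=K(y_i)+o(N)$, and
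$$K(v'\mid t)\ge(b/4-\gamma/3-o(1))N\ge(5\gamma/3-o(1))N,\tag{3}$$
$$K(v\mid v',t)\ge K(y_j)-K(y_i)-o(N)=(b\delta-o(1))N.\tag{4}$$

Let $Y=\{z\in\{0,1\}^\ell:K(z\mid t)<\ell-d\}$. This set has at most $2^{\ell-d}$ elements and can be enumerated from $t,\ell,d$. Suppose $z_k\in Y$.

- If $v'$ has at most $2|v|+4$ extensions in $F_{|v|,\ell}^{-1}(Y)$, then $K(v\mid v',t)=O(\log N)$. This contradicts (4).
- Otherwise Lemma 3.1 places $v'$ in a set of fewer than $2^\ell$ strings, enumerable from $t,\ell,d,|v|$. Then $K(v'\mid t)\le\gamma N+O(\log N)$, contradicting (3).

Hence $K(z_k\mid t)\ge\ell-2B\delta N$ for large $k$. Since $\delta$ can be arbitrarily small, $K(z_k\mid z_1\cdots z_{k-1})\ge|z_k|-o(4^k)$. Summing with symmetry of information gives
$$K(z_1\cdots z_k)\ge|z_1\cdots z_k|-o(4^k).$$
Every prefix of this string, of length $m$, therefore has complexity at least $m-o(4^k)$. If $k$ is least with $m\le|z_1\cdots z_k|$, then $4^k=O(m)$. Thus $\dim_H(Z)=1$.

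Obtain $R$ by overwriting $Z[2^n]$ with $S[n]$ for every $n$. This changes $O(\log m)$ of the first $m$ bits, at computable positions, and makes $R\equiv_{\rm wtt}S$. □

**Corollary 3.3.** *A Turing or wtt degree contains a sequence of Hausdorff dimension 1 if and only if it contains a sequence $S$ such that $KA(S{\restriction}n)$ is asymptotic to an order.*

## 4 Nonexistence of Better Extractors

### 4.1 Constant Loss

The order $r$ cannot be replaced by a constant in Corollary 2.4, and hence not in Theorem 2.3.

**Theorem 4.1.** *There is $S$ with $K(S{\restriction}n)\le n/2+O(1)$ such that $K(S{\restriction}2n)-K(R{\restriction}n)$ is unbounded above for every $R\le_{\rm T}S$.*

**Proof.** Choose an integer $c\ge K(\lambda)$ with $K(x0^t)\le K(x)+t/2+c$ for all $x$ and $t$. Call $x$ *good* if $K(x)\le|x|/2+c$ and every $y\sqsubseteq x$ has $K(y)\le|y|/2+2c$. Goodness is computably enumerable (c.e.), and $\lambda$ is good. If $x$ is good, then all prefixes of $x0^\infty$ satisfy the second bound, and all long ones are good.

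We build $S$ as a union of good strings of increasing length, treating each functional infinitely often. Let $\sigma$ be the current string and $\Phi$ the current functional. If $|\Phi^\tau|$ is bounded over the good $\tau\sqsupseteq\sigma$, then $\Phi^S$ will be finite.

Otherwise, given $\ell$, search for a good $\tau\sqsupseteq\sigma$ with $|\Phi^\tau|\ge2\ell$. Put $n=|\tau|+2\ell$. Choose $y$ with $K(y)\ge|y|=n-\ell$, and let $z=\tau0^{3\ell}y$, so that $|z|=2n$. Both $\tau$ and $n$ are computable from $\ell$. Hence $K(z)\ge n-\ell-O(\log\ell)$, and for $0\le t\le|y|$,
$$K(z{\restriction}(2n-t))\le n-\ell-t+O(\log\ell)+O(\log t).$$
So $z$ is good when $\ell$ is large.

Every string of length $n$ extending $\Phi^\tau{\restriction}2\ell$ has complexity at most $n-2\ell+O(\log\ell)$. Extending $\sigma$ to $z$ therefore forces a difference of at least $\ell-O(\log\ell)$. Choose $\ell$ so that this exceeds the number of the current step. □

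### 4.2 Optimality for Corridors

Let $g$ and $w$ be orders whose sum $h=g+w$ satisfies $h(0)=0$ and $h(n+1)\le h(n)+1$. The associated *corridor* is the class
$$\mathcal C(g,h)=\{S: g(n)-O(1)\le KA(S{\restriction}n)\le h(n)+O(1)\}.$$
For each of its members, Theorem 2.7 gives $KA(R{\restriction}h(n))\ge g(n)-O(\log w(n))$.

The converse below adapts Miller's forcing [11], which Hudelson [10] generalized. The method is theirs. We give the proof because we need an arbitrary order as the error term, and need the compressible prefixes to occur at prescribed lengths.

**Theorem 4.2.** *Every corridor $\mathcal C(g,h)$ contains an $S$ with the following property. For every $R\le_{\rm T}S$, every order $r$ and every infinite computable set $E$, there are infinitely many $n\in E$ with $K(R{\restriction}h(n))\le g(n)+r(n)$.*

**Proof.** Define $G$ by $G(h(n))=g(n)$. Both $G$ and $d(m)=m-G(m)$ are orders. We construct $X$ with $KA(X{\restriction}m)\ge G(m)-1$, and obtain $S$ by writing the bits of $X$ at the jumps of $h$ and zeros elsewhere. Then $S\equiv_{\rm T}X$ and $KA(S{\restriction}n)=KA(X{\restriction}h(n))+O(1)$, so $S\in\mathcal C(g,h)$.

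Put $\omega(\tau)=2^{-G(|\tau|)}$. For a finite set $U$ of strings, let $\kappa_U(\tau)$ be the infimum of the total $\omega$-weights of the finite covers of $[U]\cap[\tau]$ by extensions of $\tau$. For infinite $U$, take the supremum over finite subsets. This quantity is monotone and subadditive in $U$, and
$$\kappa_U(\tau)=\min\{\omega(\tau),\ \kappa_U(\tau0)+\kappa_U(\tau1)\}.\tag{5}$$
Since $d$ is nondecreasing, $\kappa_U(\tau)=\omega(\tau)$ whenever $\tau$ extends a member of $U$. These facts allow $\kappa_U$ to be computed for finite $U$.

A *condition* is a pair $(\sigma,U)$ with $U$ c.e. and $\kappa_U(\sigma)<\omega(\sigma)$. It is extended by lengthening $\sigma$ and enlarging $U$. By (5), $\sigma$ can always be lengthened. The limit $X$ of a chain of conditions has no prefix in any of the sets $U$. We start with $\sigma=\lambda$ and $U=\{\tau:\mathbf M(\tau)>2\omega(\tau)\}$. Then $\kappa_U(\lambda)\le1/2$, and the lower bound on $KA(X{\restriction}m)$ is secured.

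For each triple $(\Phi,r,E)$, it suffices to force that either $\Phi^X$ is finite or the required inequality holds at one $n\in E$, since the tails of $E$ are also treated.

Fix a condition $(\sigma,U)$, an enumeration $(U_s)$ by finite sets with $U_0=\emptyset$, and a rational $\theta<1$ with $\kappa_U(\sigma)<\theta\omega(\sigma)$. Call $\tau$ *$V$-heavy* if $\tau\sqsupseteq\sigma$ and $\kappa_V(\tau)>\theta\omega(\tau)$. Let $V^+$ be the open set generated by these strings. By (5), $\kappa_V$ is additive at every extension of $\sigma$ that is not $V$-heavy. We need three facts.

(a) *$\mathcal L([\sigma]\setminus U^+)>0$.* By additivity, the minimal $U$-heavy strings have total weight at most $\kappa_U(\sigma)/\theta<\omega(\sigma)$. Their measure is thus less than $2^{-d(|\sigma|)}\omega(\sigma)=2^{-|\sigma|}$.

(b) *For almost every $Z\in[\sigma]\setminus V^+$, the ratio $\kappa_V(Z{\restriction}k)/\omega(Z{\restriction}k)$ tends to 0.* On extensions of $\sigma$, consider the function equal to $2^{|\tau|}\kappa_V(\tau)$ if $\tau$ has no $V$-heavy prefix, and to 0 otherwise. It is a nonnegative supermartingale, so it is bounded along almost every $Z$. The ratio is then $O(2^{-d(k)})$.

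(c) *Fix a rational $\delta>0$. From $m$ and one suitable integer of size $O(2^{G(m)})$, one can compute $s$ with $\mathcal L(U^+\setminus U_s^+)\le\delta2^{-m}$.*

To prove (c), let $A_s$ be the finite set of strings that are minimal $U_t$-heavy for some $t\le s$, and let $A=\bigcup_sA_s$. Then $[A_s]=U_s^+$ and $[A]=U^+$. For $\tau\sqsupseteq\sigma$, put
$$\nu(\tau)=\sup\{\kappa_{U_t}(\tau):\text{no proper prefix of $\tau$ is $U_t$-heavy}\}.$$
Additivity gives $\nu(\tau)\ge\nu(\tau0)+\nu(\tau1)$. Moreover $\nu(\sigma)\le1$, and $\nu>\theta\omega$ on $A$. So every antichain in $A$ has weight at most $1/\theta$.

Consequently, the members of $A$ longer than $m$ cover measure at most $2^{G(m)-m}/\theta$. Also, $A$ has at most $2^{G(k)}/\theta$ members of length $k$. It has none if $G(k)=G(k-1)$, since a heavy string of that length has a heavy parent. Hence $A$ has $O(2^{G(m)})$ members of length at most $m$. The counter
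$$|\{\tau\in A_s:|\tau|\le m\}|+\left\lfloor \frac{2^m}{\delta}\,\mathcal L[\{\tau\in A_s:|\tau|>m\}]\right\rfloor$$
is therefore $O(2^{G(m)})$. Both summands are nondecreasing in $s$, so any stage at which the counter has its final value works. This proves (c).

Now fix a rational $\delta$ with $0<\delta<\mathcal L([\sigma]\setminus U^+)$, and put $V_y=\{\tau:\Phi^\tau\sqsupseteq y\}$. Given $n$, let $m=h(n)$, take $s$ from (c), and search for $y\in\{0,1\}^m$ with
$$\mathcal L(V_y^+\setminus U_s^+)>\delta2^{-m}.$$
If the search succeeds, its result has $K(y)\le g(n)+K(n)+c$, where $c$ is independent of $n$. Choose $n\in E$ with $K(n)+c\le r(n)$. This is possible because the least $n\in E$ with $r(n)\ge k$ has complexity $O(\log k)$.

Suppose the search succeeds. Then $V_y^+\not\subseteq U^+$. If $\kappa_U=\omega$ on all extensions of $\sigma$ in $V_y$, then backward induction with (5), applied to each finite subset of $V_y$, gives $\kappa_{V_y}\le\kappa_U$ on all extensions of $\sigma$. This would imply $V_y^+\subseteq U^+$. So some $\tau\sqsupseteq\sigma$ in $V_y$ makes $(\tau,U)$ a condition, and this condition forces $y\sqsubseteq\Phi^X$.

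Suppose the search fails. Then a subset of $[\sigma]$ of positive measure avoids $U^+$ and all $2^m$ sets $V_y^+$. By (b) and subadditivity, some $\tau\sqsupseteq\sigma$ makes $(\tau,U\cup\bigcup_{|y|=m}V_y)$ a condition. This condition forces $\Phi^X$ to be finite. □

**Corollary 4.3.** *Let $\mathcal C(g,h)$ be a corridor and $\alpha=\liminf_n g(n)/h(n)$. Every member is wtt-equivalent to a sequence of Hausdorff dimension at least $\alpha$, and some member computes no sequence of larger Hausdorff dimension.*

**Proof.** The first assertion follows from Theorem 2.7, since $h$ is onto $\mathbb N$ and $w\le h$. For the second, use Theorem 4.2 with $r=\lfloor\sqrt h\rfloor$ and $E=\{n:g(n)<\beta h(n)\}$, for each rational $\beta>\alpha$. □

### 4.3 Bounded Width and Martin-Löf Randomness

Corollary 2.8 raises the question whether complexity $h(n)+O(1)$ suffices to compute a random sequence. The constructions of [10] and Theorem 4.2 require unbounded width and do not decide this. We show that the answer is negative by building a measure that is computable up to a constant factor and that biases every attempted extractor. The idea of defeating an extractor by a small change of the source distribution goes back to Santha and Vazirani [12].

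**Theorem 4.4.** *There is a sequence $S$ with $KA(S{\restriction}n)=n/2+O(1)$ that computes no Martin-Löf random sequence.*

**Proof.** Let $\mathcal F_s$ be the algebra of subsets of $\mathbf C$ determined by the first $s$ bits. For a functional $\Phi$ and $c\in\mathbb N$, consider the $\Pi^0_1$ class
$$A=A(\Phi,c)=\{X:\mathbf M(y)\le2^{c-|y|}\text{ for all strings }y\sqsubseteq\Phi^X\}.$$
Write it, uniformly, as the intersection of a computable decreasing sequence of sets $A_s\in\mathcal F_s$. List all triples $(\Phi,c,\delta)$, with $\delta$ a positive rational, as requirements $Q_0,Q_1,\dots$. Put $\epsilon_i=2^{-i-10}$.

*Construction of a measure.* We define probability measures by $\mu_0=\mathcal L$ and $d\mu_{s+1}=\phi_s\,d\mu_s$, where $\phi_s$ is positive, rational-valued and $\mathcal F_s$-measurable.

At stage $s$, consider $Q_i=(\Phi,c,\delta)$ with $i<s$. Let $n$ be the last earlier stage at which some $Q_j$ with $j\le i$ acted, or 0 if there is none. Say that $Q_i$ *requires attention* if there is a $k$ with $n<k\le s$ such that:

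- for every $X$, the bit $\Phi^X[k]$ is computed within $s$ steps from $X{\restriction}s$;
- the functions $\chi(X)=(-1)^{\Phi^X[k]}1_{A_s}(X)$ and $e=\mathbb E_{\mu_s}[\chi\mid\mathcal F_n]$ satisfy $\int(\chi-e)^2\,d\mu_s>\delta$.

The first such requirement acts, with its least such $k$, by setting $\phi_s=1\pm\epsilon_i(\chi-e)$. The sign is that of $\int\chi\,d\mu_s$, and is positive if this integral vanishes. If no requirement acts, let $\phi_s=1$. An action preserves the measure on $\mathcal F_n$, satisfies $|\phi_s-1|\le2\epsilon_i$, and achieves
$$\left|\int\chi\,d\mu_{s+1}\right|>\epsilon_i\delta.\tag{6}$$

Among the stages from $s$ onwards, only the first action of each requirement can change the measure on $\mathcal F_s$. Since $\sum_i2\epsilon_i=2^{-8}$, the measures converge on cylinders to a probability measure $\mu$, and
$$\tfrac12\mu_s\le\mu\le2\mu_s\quad\text{on }\mathcal F_s.\tag{7}$$
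Thus the computable function $p(x)=\mu_{|x|}[x]$ is within a factor 2 of $\mu[x]$.

*Comparison with $\mathbf M$.* For a functional $\Phi$, let $\nu(y)$ be the supremum of $\sum_{x\in C}p(x)$ over finite antichains $C$ of strings $x$ with $\Phi^x\sqsupseteq y$. By (7), $\nu/2$ is a lower semicomputable semimeasure, and
$$\mu\{X:\Phi^X\sqsupseteq y\}\le2\nu(y)=O(\mathbf M(y)).\tag{8}$$
If $\Phi$ is total, it follows that the image under $\Phi$ of the restriction of $\mu$ to $A(\Phi,c)$ has bounded density with respect to $\mathcal L$. The functions $Y\mapsto(-1)^{Y[k]}$ are orthonormal in $L^2(\mathcal L)$, so Bessel's inequality gives
$$\lim_{k\to\infty}\int_B(-1)^{\Phi^X[k]}\,d\mu=0\quad\text{for every Borel }B\subseteq A(\Phi,c).\tag{9}$$

*Every requirement acts finitely often.* Suppose $Q_i=(\Phi,c,\delta)$ is the first to act infinitely often. Then $\Phi$ is total. If $Q_i$ acts at a stage $s$ after all earlier requirements have stopped, every later action preserves the measure on $\mathcal F_s$. By (6),
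$$\left|\int_{A_s}(-1)^{\Phi^X[k]}\,d\mu\right|>\epsilon_i\delta$$
along a sequence of pairs with $s,k\to\infty$. Since $\mu(A_s\setminus A)\to0$, this contradicts (9).

*If $\Phi$ is total, then $\mu(A(\Phi,c))=0$.* Otherwise take $Q_i=(\Phi,c,\delta)$ with $\delta<\mu(A)/2$, and let $n$ be the final value of its parameter. Take $k$ large and then $s$ large. Since $e$ is $\mathcal F_n$-measurable and $|e|\le1$, (7) and (9) give
$$\int(\chi-e)^2\,d\mu_s\ge\frac12\int_A(\chi-e)^2\,d\mu\ge\frac{\mu(A)}2-\sum_{|x|=n}\left|\int_{A\cap[x]}(-1)^{\Phi^X[k]}\,d\mu\right|>\delta.$$
So $Q_i$ requires attention at all large stages. This is impossible, because $Q_0,\dots,Q_i$ act finitely often.

*Choice of a sequence.* The $\Pi^0_1$ class
$$P=\{X:\mathbf M(X{\restriction}m)\le4p(X{\restriction}m)\text{ for all }m\}$$
has $\mu$-measure at least $1/2$ by (7). Every nonempty $\Pi^0_1$ class has a member $X$ of hyperimmune-free degree, and every sequence computable from such an $X$ is $\Phi^X$ for a total $\Phi$ (see [6]). Fix such an $X\in P$. Membership in $P$, together with (8) for the identity functional, gives
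$$KA(X{\restriction}m)=-\log p(X{\restriction}m)+O(1).\tag{10}$$

Suppose $X$ computes a random sequence. Then $X\in A(\Phi,c)$ for some total $\Phi$ and some $c$. As $\mu_s(A_s)\le2\mu(A_s)\to0$, we can compute stages $s_j$ with $\mu_{s_j}(A_{s_j})\le4^{-j}$. The weights $2^jp(x)$, taken over all $j$ and all $x$ of length $s_j$ with $[x]\subseteq A_{s_j}$, have finite sum. Hence
$$K(X{\restriction}s_j)\le-\log p(X{\restriction}s_j)-j+O(1),$$
contradicting (10). So $X$ computes no random sequence.

*Padding.* The density of $\mu_{s+1}$ is $\mathcal F_s$-measurable. For each string $x$ and bit $a$ we therefore have
$$p(xa)/p(x)=\phi_{|x|}(x)/2\in[0.49,0.51].$$
The computable function $\pi(x)=\lceil-2\log p(x)\rceil$ thus satisfies $\pi(\lambda)=0$ and $1\le\pi(xa)-\pi(x)\le3$.

Put $S[\pi(X{\restriction}m)]=X[m]$ for every $m$, and let all other bits of $S$ be 0. Computable prefix-monotone maps carry $X{\restriction}m$ and $S{\restriction}\pi(X{\restriction}m)$ to each other. By (10), $KA(S{\restriction}n)=n/2+O(1)$ at the lengths $n=\pi(X{\restriction}m)$. These lengths have bounded gaps and $KA$ is monotone, so the estimate holds for all $n$. Finally, $S\equiv_{\rm T}X$, so $S$ computes no random sequence. □
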